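\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lone}{\lambda_{1}^{\mathrm{div}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The critical Sobolev problem with weight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hadiji and Yazidi on positive
solutions of $-\dv(p\nabla u)=u^{q-1}+\lambda u$ in $H^1_0(\Omega)$, where
$\Omega\subset\R^n$ is a bounded domain, $q=\frac{2n}{n-2}$, and the weight $p$
has an interior minimum of order $k$. One convexity inequality replaces both
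the Brezis--Lieb lemma and the expansion of the Sobolev quotient of the test
functions. The constant $\frac{(n-2)n(n+2)}{4(n-1)}$ comes from a divergence
identity, for all $n\ge4$ at once. Pohozaev's identity is not used.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain and let
$q=\frac{2n}{n-2}$. Given a positive weight
$p\in H^1(\Omega)\cap C(\bar\Omega)$ and $\lambda\in\R$, we look for weak
solutions $u\in H^1_0(\Omega)$ of
\begin{equation}\label{P}
\left\{\begin{aligned}
-\dv(p(x)\nabla u)&=u^{q-1}+\lambda u&&\text{in }\Omega,\\
u&>0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
We write $\lone$ for the first Dirichlet eigenvalue of $-\dv(p\nabla\,\cdot)$.
A solution is called \emph{minimizing} if it minimizes the quotient
$\|u\|_q^{-2}\int_\Omega(p|\nabla u|^2-\lambda u^2)$ over
$H_0^1(\Omega)\setminus\{0\}$.

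For constant $p$ this is the problem of Brezis and Nirenberg \cite{BN}, who
solved it for all $\lambda\in\,]0,\lone[$ when $n\ge4$. Egnell \cite{Eg}
extended their result to variable coefficients that are flat enough at a minimum
point; see \cite{HM} for an account and for minima on the boundary. Hadiji and
Yazidi \cite{HY} described how the range of $\lambda$ depends on the order of
the minimum. In their setting $p_0=\min_{\bar\Omega}p$ is attained at a point
$a\in\Omega$, and
\begin{equation}\label{H1}
p(x)=p_0+\beta_k|x-a|^k+|x-a|^k\theta(x),\qquad \lim_{x\to a}\theta(x)=0,
\end{equation}
for some $k>0$ and $\beta_k>0$. For small $k$ they also use the condition
\begin{equation}\label{H2}
\nabla p(x)\cdot(x-a)\ge k\beta_k|x-a|^k\quad\text{for a.e. }x\in\Omega.
\end{equation}
Our purpose is a short proof of their main theorem \cite[Theorem 1.1]{HY}.
Their second theorem, on perforated domains, is a separate result and is not
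discussed here.

\begin{theorem}[Hadiji--Yazidi]\label{main}
Let $p$ satisfy \eqref{H1}, and put
\[
c_n=\frac{(n-2)n(n+2)}{4(n-1)},\qquad
\tilde\beta_k=\beta_k\min\{(\diam\Omega)^{k-2},1\}.
\]
\begin{enumerate}
\item[1)] For $n\ge4$ and $k>2$, problem \eqref{P} is solvable whenever
$0<\lambda<\lone$.
\item[2)] For $n\ge4$ and $k=2$, it is solvable whenever
$c_n\beta_2<\lambda<\lone$.
\item[3)] For $n=3$ and $k\ge2$, it is solvable whenever
$\gamma(k)<\lambda<\lone$, for some constant $\gamma(k)\in\,]0,\lone[$.
\item[4)] For $0<k<2$ and under \eqref{H2}, it is solvable whenever
$\lambda^*<\lambda<\lone$, for some
$\lambda^*\in[\tilde\beta_k\frac{n^2}{4},\lone[$, provided this last interval is
not empty. It is never empty if $\Omega$ is starshaped about $a$.
\item[5)] For $\lambda\le0$, it has no minimizing solution.
\item[6)] For $\lambda\ge\lone$, it has no solution.
\end{enumerate}
\end{theorem}

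\begin{remark}
That the interval in 4) may be empty is pointed out in \cite[Remark 1.1]{HY};
Remark~\ref{example} below gives an example. For domains that are not
starshaped, the proof in \cite{HY} yields some $\lambda^*\in[0,\lone[$, and so
does Lemma~\ref{exist}. We do not need the two side assumptions made in
\cite{HY}, namely an integrability condition on $\theta$ when $n=4$ and
$\theta\equiv0$ when $n=3$.
\end{remark}

Like \cite{BN} and \cite{HY}, we minimize the quotient when its infimum is below
$p_0S$, where $S$ is the Sobolev constant. In \cite{HY}, compactness comes from
the Brezis--Lieb lemma \cite{BL1} (see \cite{Sa} for a survey of this method).
The strict inequality comes from expanding three integrals of a cut-off
extremal, with separate computations for $k<n-2$, $k=n-2$, $k>n-2$, for
$(n,k)=(4,2)$ and for $n=3$. Assertion 4) goes through Pohozaev's identity and
two auxiliary weights.

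Here the first two steps both rest on the fact that the convex function
$\|\cdot\|_q^2$ lies above its tangents. Applied along a minimizing sequence,
this gives the equation for the weak limit. Applied at a Sobolev extremal, it
bounds the cost of truncation by a constant, so the $L^q$ norm of the test
function is never expanded. The contribution of the weight is compared with the
$L^2$ norm by a divergence identity, and neither integral is evaluated.
Assertion 4) needs only Hardy's inequality.

Several ingredients are known. Lemma~\ref{deficit} is the easy converse of the
Bianchi--Egnell inequality \cite{BE}; see \cite{CFW}. Our test function is the
projection of an extremal onto $H^1_0$ of a ball, as in \cite{Re}. That weak
limits of minimizing sequences solve the Euler equation is a familiar
consequence of Ekeland's principle \cite{Ek}. The number $\Lambda$ of Section 3
is the best constant in a Sobolev inequality with remainder, of the kind studied
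in \cite{BN,BL2}. Hardy's inequality and the first eigenfunction are already
used in \cite{HY}, and the arguments for 5) and 6) are the usual ones.

Section 2 contains three elementary inequalities. Theorem~\ref{main} is deduced
from them in Section~3.

\section{Some preliminary results}

From now on $a=0$. Functions in $H^1_0(\Omega)$ are extended by zero and viewed
as elements of $D^{1,2}(\R^n)$, the completion of $C_c^\infty(\R^n)$ for the
norm $\|\nabla u\|_2$. Apart from basic properties of Sobolev spaces and the
existence of a first eigenfunction $\varphi_1\ge0$, we use two classical facts.

\medskip\noindent
\emph{The sharp Sobolev inequality} \cite{Au,Ta}. The best constant $S$ in
$S\|u\|_q^2\le\|\nabla u\|_2^2$, $u\in D^{1,2}(\R^n)$, is attained by
\[
U(x)=U_\eps(x)=(\eps+|x|^2)^{-\frac{n-2}{2}},\qquad\eps>0.
\]
It is not attained in $H^1_0(\Omega)$ (see \cite{BN}). Being an extremal, $U$
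satisfies
\begin{equation}\label{EL}
\int_{\R^n}\nabla U\cdot\nabla h=S\|U\|_q^{2-q}\int_{\R^n}U^{q-1}h
\qquad\text{for all }h\in D^{1,2}(\R^n).
\end{equation}

\noindent
\emph{The strong maximum principle} \cite[Theorem 8.19]{GT}. If
$u\in H^1_0(\Omega)$, $u\ge0$, $u\not\equiv0$ and $-\dv(p\nabla u)\ge0$ weakly,
then $u>0$ in $\Omega$.

\medskip
Our main tool is the tangent inequality
\begin{equation}\label{T}
\|v+h\|_q^2\ \ge\ \|v\|_q^2+2\|v\|_q^{2-q}\int v^{q-1}h
\qquad(v,h\in L^q,\ v\ge0,\ v\not\equiv0).
\end{equation}
It holds because, by H\"older's inequality,
\[
2\|v\|_q^{2-q}\int v^{q-1}(v+h)\le2\|v\|_q\|v+h\|_q\le\|v\|_q^2+\|v+h\|_q^2 .
\]

\begin{lemma}\label{deficit}
Every $w\in D^{1,2}(\R^n)$ satisfies
$\|\nabla w\|_2^2-S\|w\|_q^2\le\|\nabla(w-U)\|_2^2$.
\end{lemma}

\begin{proof}
Let $h=w-U$. By \eqref{T} and \eqref{EL},
\[
S\|w\|_q^2\ge\|\nabla U\|_2^2+2\int_{\R^n}\nabla U\cdot\nabla h
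=\|\nabla w\|_2^2-\|\nabla h\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
For every $\eps>0$ and every ball $B$ centered at $0$,
\[
\int_B|x|^2|\nabla U|^2\le c_n\int_BU^2 .
\]
\end{lemma}

\begin{proof}
Write $t=|x|^2$ and consider the vector field
\[
X=\frac{(n+2)\eps+(3n-2)t}{(\eps+t)^{n-1}}\;x .
\]
Since $\dv(f(t)x)=nf(t)+2tf'(t)$, we have
\begin{align*}
(\eps+t)^n\dv X
&=(n+2)\big[n\eps+(3n-2)t\big](\eps+t)-2(n-1)t\big[(n+2)\eps+(3n-2)t\big]\\
&=n(n+2)(\eps+t)^2-4(n-1)(n-2)t^2 .
\end{align*}
As $U^2=(\eps+t)^{2-n}$ and $|x|^2|\nabla U|^2=(n-2)^2t^2(\eps+t)^{-n}$, this
reads
\[
c_nU^2-|x|^2|\nabla U|^2=\frac{n-2}{4(n-1)}\,\dv X .
\]
The field $X$ points outward on $\partial B$, so $\int_B\dv X\ge0$.
\end{proof}

\section{Existence of solutions}

For $u,h\in H^1_0(\Omega)$ let
$E_\lambda(u,h)=\int_\Omega(p\nabla u\cdot\nabla h-\lambda uh)$ and
$E_\lambda(u)=E_\lambda(u,u)$. Taking infima over
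$H^1_0(\Omega)\setminus\{0\}$, define
\[
S_\lambda=\inf\frac{E_\lambda(u)}{\|u\|_q^2},\qquad
\Lambda=\inf\frac{\int_\Omega p|\nabla u|^2-p_0S\|u\|_q^2}{\|u\|_2^2}.
\]
Then
\begin{equation}\label{L}
S_\lambda<p_0S\iff\lambda>\Lambda,\qquad\text{and}\qquad0\le\Lambda<\lone .
\end{equation}
Indeed, both sides of the equivalence say that $E_\lambda(u)<p_0S\|u\|_q^2$ for
some $u$. Sobolev's inequality gives $\Lambda\ge0$, and the choice $u=\varphi_1$
gives $\Lambda<\lone$.

We first solve \eqref{P} for $\lambda$ between $\Lambda$ and $\lone$, and then
estimate $\Lambda$.

\begin{lemma}\label{exist}
If $\Lambda<\lambda<\lone$, then \eqref{P} has a minimizing solution.
\end{lemma}

\begin{proof}
Since $0<\lambda<\lone$, we have
$E_\lambda(u)\ge(1-\lambda/\lone)\,p_0\|\nabla u\|_2^2$. In particular
$S_\lambda>0$. Choose $u_j$ with $\|u_j\|_q=1$ and
$E_\lambda(u_j)\to S_\lambda$. Replacing $u_j$ by $|u_j|$, we may assume
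$u_j\ge0$. The sequence is bounded in $H^1_0(\Omega)$, so a subsequence
converges to some $u\ge0$ weakly in $H^1_0$, strongly in $L^2$ and a.e. The
functions $u_j^{q-1}$ are bounded in $L^{q/(q-1)}$ and converge a.e., hence
weakly, to $u^{q-1}$. Moreover $u\not\equiv0$, because
$E_\lambda(u_j)\ge p_0S-\lambda\|u_j\|_2^2$ and \eqref{L} give
$\lambda\|u\|_2^2\ge p_0S-S_\lambda>0$.

For $h\in H^1_0(\Omega)$, the definition of $S_\lambda$ and \eqref{T} yield
\[
E_\lambda(u_j)+2E_\lambda(u_j,h)+E_\lambda(h)\ge S_\lambda\|u_j+h\|_q^2
\ge S_\lambda+2S_\lambda\int_\Omega u_j^{q-1}h .
\]
In the limit, $2E_\lambda(u,h)+E_\lambda(h)\ge2S_\lambda\int_\Omega u^{q-1}h$.
Replace $h$ by $sh$, divide by $s$, and let $s\to0$ from each side. This gives
\[
E_\lambda(u,h)=S_\lambda\int_\Omega u^{q-1}h
\qquad\text{for all }h\in H^1_0(\Omega).
\]
By the maximum principle $u>0$, so $S_\lambda^{1/(q-2)}u$ solves \eqref{P}. It
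is minimizing because $\|u\|_q\le1$, and thus
$E_\lambda(u)=S_\lambda\|u\|_q^q\le S_\lambda\|u\|_q^2$.
\end{proof}

The next lemma covers the case $k\ge2$.

\begin{lemma}\label{upper}
Suppose that $p(x)\le p_0+b|x|^2$ in a ball $B=B(0,R)\subset\Omega$, with $b>0$.
\begin{enumerate}
\item[a)] If $n\ge4$, then $\Lambda\le c_nb$.
\item[b)] If $n=3$, then $\Lambda\le3(p_0R^{-2}+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\le R^{2-n}$ be the value of $U$ on $\partial B$, and let
$w=(U-m)^+\in H^1_0(\Omega)$. Then $\nabla w=\nabla U$ in $B$ and $\nabla w=0$
outside $B$. By the definition of $\Lambda$ and Lemma~\ref{deficit},
\begin{equation}\label{key}
\begin{aligned}
\Lambda\|w\|_2^2
&\le p_0\big(\|\nabla w\|_2^2-S\|w\|_q^2\big)+b\int_B|x|^2|\nabla U|^2\\
&\le p_0\int_{\R^n\setminus B}|\nabla U|^2+b\int_B|x|^2|\nabla U|^2 .
\end{aligned}
\end{equation}
Since $|\nabla U|\le(n-2)|x|^{1-n}$, the first term of the last line is at most
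a constant $C$ independent of $\eps$.

a) Let $N_\eps=\|U\|_{L^2(B)}$. By \eqref{key} and Lemma~\ref{moment},
\[
\Lambda\|w\|_2^2\le C+c_nb\,N_\eps^2 .
\]
As $\eps\downarrow0$, $U$ increases to $|x|^{2-n}$, which is not in $L^2(B)$
when $n\ge4$. Hence $N_\eps\to\infty$. In $B$ the difference $U-w=m$ stays
bounded, so $\|w\|_2/N_\eps\to1$. Divide by $N_\eps^2$ and let $\eps\to0$.

b) Here $|\nabla U|\le|x|^{-2}$, so \eqref{key} gives
$\Lambda\|w\|_2^2\le4\pi(p_0R^{-1}+bR)$. As $\eps\to0$, dominated convergence
gives $\|w\|_2^2\to\int_B(|x|^{-1}-R^{-1})^2=4\pi R/3$.
\end{proof}

For $k<2$ we need a bound in the other direction.

\begin{lemma}\label{lower}
If $0<k\le2$, condition \eqref{H2} holds and $\Omega$ is starshaped about $0$,
then $\Lambda\ge\tilde\beta_k\frac{n^2}{4}$.
\end{lemma}

\begin{proof}
The function $p\in H^1(\Omega)\cap C(\bar\Omega)$ is locally absolutely
continuous on almost every open ray from $0$. Integrating \eqref{H2} along these
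rays and using the continuity of $p$, we get
$p(x)-p_0\ge\beta_k|x|^k\ge\tilde\beta_k|x|^2$ in $\Omega$. Hence, for
$u\in H^1_0(\Omega)$,
\[
\int_\Omega p|\nabla u|^2-p_0S\|u\|_q^2
\ge\tilde\beta_k\int_\Omega|x|^2|\nabla u|^2
\ge\tilde\beta_k\frac{n^2}{4}\|u\|_2^2 .
\]
The last step is Hardy's inequality, which follows from
$n\|u\|_2^2=-2\int_\Omega u\,x\cdot\nabla u\le2\|u\|_2\,\||x|\nabla u\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
1) and 2). By \eqref{H1}, Lemma~\ref{upper} applies, in a small enough ball,
with any $b>0$ if $k>2$ and with any $b>\beta_2$ if $k=2$. Thus $\Lambda=0$ in
the first case and $\Lambda\le c_n\beta_2$ in the second. Now apply
Lemma~\ref{exist}.

3) By \eqref{L} and Lemma~\ref{exist}, any positive number in $[\Lambda,\lone[$
will do. With $b$ and $R$ as in Lemma~\ref{upper}, one such number is
$\gamma(k)=\min\{3(p_0R^{-2}+b),\frac12(\Lambda+\lone)\}$.

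4) Take $\lambda^*=\max\{\Lambda,\tilde\beta_k\frac{n^2}{4}\}$ and apply
Lemma~\ref{exist}. By \eqref{L}, $\lambda^*$ belongs to
$[\tilde\beta_k\frac{n^2}{4},\lone[$ as soon as this interval is not empty. If
$\Omega$ is starshaped about $0$, the interval contains $\Lambda$ by
Lemma~\ref{lower}, and $\lambda^*=\Lambda$.

5) Let $0\ne\varphi\in C_c^\infty(\R^n)$. For small $s>0$ the function
$\varphi(\cdot/s)$ is supported in $\Omega$, so
\[
S_\lambda\|\varphi\|_q^2
\le\int p(sy)|\nabla\varphi(y)|^2\,dy-\lambda s^2\|\varphi\|_2^2
\ \longrightarrow\ p_0\|\nabla\varphi\|_2^2\qquad(s\to0).
\]
Hence $S_\lambda\le p_0S$ for every $\lambda$. If $\lambda\le0$, a minimizer $u$
would satisfy $p_0\|\nabla u\|_2^2\le E_\lambda(u)\le p_0S\|u\|_q^2$. This is
impossible, since $S$ is not attained in $H^1_0(\Omega)$.

6) If $u$ solves \eqref{P}, testing with $\varphi_1$ gives
$(\lone-\lambda)\int_\Omega u\varphi_1=\int_\Omega u^{q-1}\varphi_1>0$, so
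$\lambda<\lone$.
\end{proof}

The two remarks below are not part of the proof.

\begin{remark}
The number $\Lambda$ is the exact threshold for minimizing solutions. If
$\lambda<\Lambda$, every $u\neq0$ satisfies
$E_\lambda(u)>E_\Lambda(u)\ge p_0S\|u\|_q^2\ge S_\lambda\|u\|_q^2$, so
$S_\lambda$ is not attained. In particular, the interval $]\Lambda,\lone[$ of
Lemma~\ref{exist} contains every open interval of existence that can be obtained
by minimization, including those of \cite{HY}.
\end{remark}

\begin{remark}\label{example}
The proviso in 4) cannot be omitted for general domains. Let
\[
\Omega=B(0,\tfrac12)\setminus\{\tfrac18\le|x|\le\tfrac14,\ x_1\ge0\},
\]
and let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $]-\infty,0]$ and $\chi=1$
on $[\frac12,\infty[$. On $\bar\Omega$ put
\[
p(x)=p_0+|x|^k-4^{-k}\chi(x_1/|x|)\,\mathbf 1_{\{|x|\ge1/4\}} .
\]
Then $p\in H^1(\Omega)\cap C(\bar\Omega)$ has minimum $p_0$, and \eqref{H1} and
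\eqref{H2} hold with $\beta_k=\tilde\beta_k=1$. On the fixed open set
$\{\frac14<|x|<\frac12,\ x_1>\frac12|x|\}$ we have $p\le p_0+2^{-k}-4^{-k}$. A
test function supported there shows that $\lone\to0$ as $p_0,k\to0$. Thus
$\lone<\tilde\beta_k\frac{n^2}{4}$ when $p_0$ and $k$ are small.
\end{remark}

\end{document}
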